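\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Donoho--Logan inequalities in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Donoho--Logan large sieve inequality for the model spaces $\K^p_\Theta$ with $\Theta'$ bounded. For $2\le p\le4$ we compute it exactly, as soon as the window is at least the Nyquist length. For $p>4$ we determine it up to an additive error $\pi/2$, for all windows. For every $p\ge1$, the known bound of degree $p$ in the window length is replaced by a linear one. We also obtain the best constant for point evaluation in $\K_\Theta^p$ for all $p\geq2$.
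\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the constant in the large sieve inequality for model spaces. That inequality bounds the $L^p(\mu)$ norm of a function by its $L^p(\R)$ norm, using only the mass that $\mu$ gives to intervals of a fixed length.

We begin with the band-limited case. Let $PW^p_c$ be the space of $L^p$ functions with spectrum in $[-c,c]$. For a positive Borel measure $\mu$ on $\R$ and $\delta>0$, put
$$
D_\mu(\delta)=\sup_{x\in\R}\frac{\mu([x,x+\delta])}{\delta},
$$
which we always assume to be finite. We consider inequalities of the form
\begin{equation}\label{eq:sieve}
\int_\R|f|^p\ud\mu\le C\,D_\mu(\delta)\,\|f\|_p^p .
\end{equation}
With $s=c\delta/\pi$, Donoho and Logan \cite{DL} proved \eqref{eq:sieve} on $PW_c^2$ with $C=1+s$. They also treated $PW_c^1$ for short windows. For arbitrary windows on $PW^1_c$, Husain and Littmann \cite{HL} obtained $C=A_s(1+s/2)$, where $A_s\le 80/13$ and $A_s\to2$ as $s\to\infty$. For trigonometric polynomials and general $p$, see \cite{LMN,No}.

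Now let $\HH^p$ be the Hardy space of the upper half-plane $\C^+$ and let $\Theta$ be a non-constant inner function. The model space is $\K^p_\Theta=\HH^p\cap\Theta\overline{\HH^p}$. The choice $\Theta(z)=e^{2icz}$ gives $e^{icz}PW_c^p$, so the natural parameter is
\begin{equation}\label{eq:s}
s=\frac{\delta\|\Theta'\|_\infty}{2\pi},
\end{equation}
and $s=1$ corresponds to the Nyquist length. We write $\M_p(s)$ for the smallest $C$ such that \eqref{eq:sieve} holds for all $\Theta$ and $\delta$ satisfying \eqref{eq:s}, all $\mu$ and all $f\in\K^p_\Theta$. To our knowledge, the best available estimate is the following.

\begin{theorem}[Baranov, Jaming, Kellay and Speckbacher \cite{BJKS}]\label{th:old}
For $1\le p<\infty$ and $s>0$, one has $\M_p(s)\le(1+2\pi s)^p$.
\end{theorem}

To state our results, define for $p\ge2$
\begin{equation}\label{eq:constants}
\frac1{\Lambda_p(s)}=\frac1\pi\int_\R\frac{\mathrm{d}x}{(1+s^2x^2)^{p/2}(1+x^2)},
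\qquad
\frac1{\kappa_p}=\frac1\pi\int_\R\frac{\mathrm{d}x}{(1+x^2)^{p/2}} .
\end{equation}
Thus
$$
\Lambda_2(s)=1+s,\qquad \Lambda_4(s)=\frac{2(1+s)^2}{2+s},\qquad
\kappa_p=\frac{\sqrt\pi\,\Gamma(\frac p2)}{\Gamma(\frac{p-1}2)} .
$$
In particular $\kappa_2=1$, $\kappa_3=\pi/2$, $\kappa_4=2$, and $\kappa_p\sim\sqrt{\pi p/2}$ as $p\to\infty$.

\begin{theorem}\label{th:main}
Let $s>0$.
\begin{enumerate}
\item If $2\le p\le4$, then $\M_p(s)\le\Lambda_p(s)\le1+\kappa_ps$, and
$$
\M_p(s)=\Lambda_p(s)\qquad\text{for every } s\ge1.
$$
\item If $4<p<\infty$, then $\kappa_ps\le\M_p(s)\le\kappa_ps+\dfrac\pi2$.
\item If $1\le p<2$, then $\M_p(s)\le(1+s)^{p-1}\big(1+\sqrt{s+s^2}\big)^{2-p}\le s+\dfrac32$.
\end{enumerate}
\end{theorem}

So the Donoho--Logan constant $1+s$ is valid in all these model spaces when $p=2$. This one upper bound can also be deduced from the Hilbert inequality of Montgomery and Vaughan \cite{MV}, which we do not use. The theorem gives information in $PW_c^p$ as well. Indeed, $\Lambda_4(s)$ is smaller than the constant $1+2s$ obtained by applying \cite{DL} to $f^2$, and (3) improves the bounds of \cite{HL}. We claim no novelty for band-limited functions at $s=1$, where convolution methods are available (compare \cite{No}).

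For $p\ge2$ we prove a stronger, local statement, in which $\Theta'$ may be unbounded. Put
$$
C_p(s)=\begin{cases}\Lambda_p(s),&2\le p\le4,\\ \kappa_ps+\pi/2,&p>4.\end{cases}
$$
This is an increasing function of $s$.

\begin{theorem}\label{th:local}
Let $\Theta$ be a meromorphic inner function, $2\le p<\infty$ and $f\in\K^p_\Theta$. For all $\mu$ and $\delta>0$,
\begin{equation}\label{eq:local}
\int_\R\frac{|f(x)|^p}{C_p\big(\delta|\Theta'(x)|/2\pi\big)}\ud\mu(x)\le D_\mu(\delta)\,\|f\|_p^p .
\end{equation}
Moreover,
\begin{equation}\label{eq:point}
|f(x)|^p\le\kappa_p\,\frac{|\Theta'(x)|}{2\pi}\,\|f\|_p^p,\qquad x\in\R,
\end{equation}
and $\kappa_p$ is the best constant in \eqref{eq:point} for every $p\ge2$.
\end{theorem}

Bergman \cite{Be} proved an inequality like \eqref{eq:point}, with $\|\Theta'\|_\infty$ in place of $|\Theta'(x)|$ and with the larger constant $\kappa_{p+2}=\frac p{p-1}\kappa_p$. For rational functions and even $p$, the quadrature formulas of Chunaev and Danchenko \cite{CD} give \eqref{eq:point} with constant $p/2$; this covers the cases $p=2$ and $p=4$. In $PW_c^p$ the best constant is less than $p/2$ when $p>2$ \cite{BCOS}. Since $\kappa_3>3/2$, Paley--Wiener spaces are in general not extremal among model spaces.

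The proof has two ingredients. For $\delta$-separated points $x_n$, let $S(z)=\sum_n(z-x_n)^{-2}$. The first ingredient is that a branch of $\sqrt{S-\pi^2/\delta^2}$ maps $\C^+$ into itself. The second is an estimate at a single point, with a weight built from an arbitrary self-map of this kind. Together they bound $|f(x_n)|^p$ by the integral of $|f|^p$ against $(x-x_n)^{-2}/S(x)$. These functions are Shepard's interpolation weights \cite{Sh}, and their sum is $1$.

\medskip

Section~\ref{sec:2} contains two lemmas on separated sets. In Section~\ref{sec:3} we collect some background and prove the estimate at one point. Theorem~\ref{th:local} is derived in Section~\ref{sec:4}, and the range $1\le p<2$ is treated in Section~\ref{sec:5}. Section~\ref{sec:6} gives the lower bounds and says what remains open.

\section{Preliminary lemmas}\label{sec:2}

A set is \emph{$\delta$-separated} if distinct points of it are at distance at least $\delta$. The first lemma is a standard use of quantiles; compare \cite[Section 3.2]{Gag}.

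\begin{lemma}\label{lem:quantile}
Let $g\ge0$ be continuous on $\R$. If $\delta\sum_{x\in X}g(x)\le C$ for every finite $\delta$-separated set $X$, then $\int_\R g\ud\mu\le CD_\mu(\delta)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\mu$ has compact support. The non-decreasing function $Q(y)=\min\{x:\mu((-\infty,x])\ge y\}$ carries Lebesgue measure on $(0,\mu(\R))$ to $\mu$. Let $M>\delta D_\mu(\delta)$. Since $\mu([Q(y),Q(y+M)])\ge M$, we have $Q(y+M)-Q(y)>\delta$. Hence
$$
\int_\R g\ud\mu=\int_0^M\sum_{k\ge0:\ y+kM<\mu(\R)}g\big(Q(y+kM)\big)\ud y\le\frac{CM}\delta .
$$
Now let $M$ decrease to $\delta D_\mu(\delta)$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $x_1<\dots<x_N$ be $\delta$-separated, $d=\pi/\delta$, and $S(z)=\sum_{n=1}^N(z-x_n)^{-2}$. There is a holomorphic map $T:\C^+\to\C^+$ with $T^2+d^2=S$. Near each $x_n$ it extends meromorphically, is real on $\R$, and satisfies
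\begin{equation}\label{eq:Tlocal}
T(z)=-\frac1{z-x_n}+O(z-x_n).
\end{equation}
Almost everywhere on $\R$,
\begin{equation}\label{eq:Tbound}
\im\frac{-1}{T+id}\le\frac dS .
\end{equation}
\end{lemma}

\begin{proof}
At the midpoint of $[x_n,x_{n+1}]$, separation gives
$$
S<\frac2{\delta^2}\sum_{j\ge1}\frac1{(j-1/2)^2}=d^2 .
$$
On $\R$, the function $S$ tends to $+\infty$ at each $x_n$ and to $0$ at $\pm\infty$. So for $\lambda\ge d^2$ the equation $S=\lambda$ has two solutions in each $(x_n,x_{n+1})$ and one in each of the two remaining half-lines. These are $2N$ real solutions, and the rational function $S$ has degree $2N$. Therefore $S$ omits $[d^2,\infty)$ on $\C^+$.

We may thus define $T=i\sqrt{d^2-S}$ with the principal branch, and $\im T>0$. Near $x_n$ we have $T^2=(z-x_n)^{-2}\big(1+O((z-x_n)^2)\big)$, with real coefficients. This gives the extension and \eqref{eq:Tlocal}, the sign being forced by $\im T>0$. Finally, $-1/(T+id)=(id-T)/S$, whose imaginary part on $\R$ is $(d-\im T)/S\le d/S$.
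\end{proof}

\section{A weighted estimate at one point}\label{sec:3}

\subsection{Background on model spaces and rational functions}

We use the following standard facts; see \cite{BJKS} and its references. A meromorphic inner function has the form $\Theta=e^{i\tau}e^{iaz}B$, where $\tau\in\R$, $a\ge0$, and $B$ is a Blaschke product whose zeros $\lambda_j$ have no finite accumulation point. Every inner function with bounded derivative is of this form. For $x\in\R$,
$$
|\Theta'(x)|=a+2\sum_j\frac{\im\lambda_j}{|x-\lambda_j|^2}.
$$
If $1\le p<\infty$, each $f\in\K_\Theta^p$ is analytic across $\R$, and
\begin{equation}\label{eq:rk}
f(x)=\int_\R f\,\overline{k_x^\Theta}\ud y,\qquad
k_x^\Theta(y)=\frac i{2\pi}\frac{1-\overline{\Theta(x)}\Theta(y)}{y-x},\qquad
\|k_x^\Theta\|_2^2=\frac{|\Theta'(x)|}{2\pi}.
\end{equation}
Also $\int_\R f\,\overline{\Theta g}\ud y=0$ for $g\in\HH^q$, where $q$ is the exponent conjugate to $p$.

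Next we consider self-maps of $\C^+$ of the form
\begin{equation}\label{eq:herglotz}
t(\xi)=\xi+\alpha+\int_\R\frac{\mathrm{d}\sigma(x)}{x-\xi},
\end{equation}
where $\alpha\in\R$ and $\sigma\ge0$ is a finite measure with compact support. If the support is finite, we call $t$ a \emph{Boole function}. Equivalently, $t$ is a real rational self-map of $\C^+$ with $t(\xi)=\xi+O(1)$ at infinity. The zeros and poles of a Boole function are real and simple, its residues are negative, and $t'>0$ on $\R$ away from the poles.

For $c>0$, let $\RR_c$ be the class of fractions $P/E$, not necessarily reduced, such that $\deg P\le\deg E$ and $E$ is a monic polynomial whose zeros lie in the open lower half-plane and have imaginary parts adding up to $-c$. Clearly $\RR_c\RR_{c'}\subset\RR_{c+c'}$.

\begin{lemma}\label{lem:rep}
\begin{enumerate}
\item If $f=P/E\in\RR_c$, then $f=v/(u+ic)$, where $u$ is a Boole function depending only on $E$, and $v=f(\infty)\xi+O(1)$ is a rational function whose poles are simple and are poles of $u$.
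\item If $t$ is a Boole function and $\eta>0$, then $t/(t+i\eta)\in\RR_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $E=E_1+iE_2$ with real polynomials $E_1,E_2$. They are coprime, and the leading term of $E_2$ is $c\,\xi^{\deg E-1}$. On $\C^+$ we have $|E_1-iE_2|<|E_1+iE_2|$, that is, $\im(E_1/E_2)>0$. Take $u=cE_1/E_2$ and $v=cP/E_2$.

(2) Write $t=P/Q$ with $P,Q$ real, monic and coprime. The zeros of $P+i\eta Q$ solve $t=-i\eta$, so they lie in the lower half-plane. By Vieta's formula their imaginary parts add up to $-\eta$.
\end{proof}

\subsection{Statement and first reduction}

Let $t$ be as in \eqref{eq:herglotz} and $d>0$. The function $-1/(t+id)$ is a bounded self-map of $\C^+$, asymptotic to $-1/\xi$ at infinity. Hence it is the Stieltjes transform of the \emph{probability} measure
\begin{equation}\label{eq:nu}
\mathrm{d}\nu(\xi)=\frac1\pi\im\frac{-1}{t(\xi)+id}\ud\xi .
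\end{equation}

\begin{proposition}\label{prop:one}
For $2\le p<\infty$ and $f\in\RR_c$,
$$
|f(\infty)|^p\le C_p(c/d)\int_\R|f|^p\ud\nu .
$$
\end{proposition}

Replacing $f(\xi)$ and $t(\xi)$ by $f(d\cdot\xi)$ and $t(d\cdot\xi)/d$, we may assume that $d=1$; we then write $s$ for $c$. Next, approximate $\sigma$ weakly by finitely supported measures on a fixed compact set. The Stieltjes transforms of the corresponding probability measures \eqref{eq:nu} converge pointwise on $\C^+$, so these measures converge weakly to $\nu$. Since $|f|^p$ is bounded and continuous, we may assume that $t$ is a Boole function. For the rest of this section, then,
$$
f\in\RR_s,\qquad \mathrm{d}\nu=\frac{\mathrm{d}\xi}{\pi(1+t^2)} .
$$

\subsection{The case $2\le p\le4$}

Write $f=v/(u+is)$ as in Lemma~\ref{lem:rep}. For $0\le\lambda<s$, put
$$
U=u+is,\qquad U_\lambda=U+\lambda(t-i),\qquad \varphi=U_\lambda/U .
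$$

\begin{lemma}\label{lem:id}
We have $\int_\R\log|\varphi|\ud\nu=0$ and
\begin{equation}\label{eq:id}
s\int_\R|f|^2\ud\nu=\frac\lambda{1+\lambda}|f(\infty)|^2+(s-\lambda)\int_\R\frac{|f|^2}{|\varphi|^2}\ud\nu .
\end{equation}
\end{lemma}

\begin{proof}
On the closed upper half-plane, $\im U\ge s$ and $\im U_\lambda\ge s-\lambda>0$. Every pole of $u$ is a pole of $U_\lambda$, since the residues of $u$ and $t$ have the same sign.

Define $\log\varphi=\log U_\lambda-\log U$ with principal branches. At a point where $t=i$, it vanishes to at least the order of $t-i$. It is bounded on $\C^+$, except for possible logarithmic singularities at the poles of $t$. So $(\log\varphi)/(1+t^2)$ is holomorphic and $O((1+|\xi|)^{-2})$ on $\C^+$. Its integral over $\R$ vanishes, and the real part gives the first claim.

Let $v^*(\xi)=\overline{v(\bar\xi)}$ and
$$
H=\frac{vv^*}{UU_\lambda(t+i)} .
$$
This rational function has no pole in the closed upper half-plane, and $\xi H(\xi)\to|f(\infty)|^2/(1+\lambda)$ at infinity. Cauchy's theorem on large half-discs gives
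$$
\int_\R\im H\ud\xi=-\frac{\pi|f(\infty)|^2}{1+\lambda}.
$$
On the other hand, on $\R$ we have
$$
-\lambda\im H=\frac{|v|^2}{1+t^2}\im\Big(\frac1{U_\lambda}-\frac1U\Big)
=\frac{|f|^2}{1+t^2}\Big(s-\frac{s-\lambda}{|\varphi|^2}\Big).
$$
These two formulas give \eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one} for $2\le p\le4$]
Put $w=|f|^2$. We compare $w$ and $\nu$ with
$$
w_0(\xi)=w(\infty)\frac{\xi^2}{\xi^2+s^2},\qquad \mathrm{d}\nu_0=\frac{\mathrm{d}\xi}{\pi(1+\xi^2)},
$$
and we claim that
\begin{equation}\label{eq:entropy}
\int_\R\big(w-\log(1+w)\big)\ud\nu\ge\int_\R\big(w_0-\log(1+w_0)\big)\ud\nu_0 .
\end{equation}
Let $I=\int(1+w)\ud\nu$ and $\ell=\int\log(1+w)\ud\nu$. Define $I_0$ and $\ell_0$ in the same way from $w_0$ and $\nu_0$. Set
$$
M=\sqrt{1+w(\infty)},\qquad m=\frac{M+s}{1+s}\ge1 .
$$
Since $1+w_0=|M\xi+is|^2/|\xi+is|^2$, direct integration and Poisson's formula give
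$$
I_0=1+\frac{w(\infty)}{1+s}=\frac{M(M-1)}{1+s}+m,\qquad \ell_0=2\log m .
$$
Dropping the last term in \eqref{eq:id} and letting $\lambda\to s$, we get $I\ge I_0$.

Now choose $\lambda=s(M-1)/(M+s)$, so that
$$
\frac{s-\lambda}s=\frac1m,\qquad \frac{\lambda}{s(1+\lambda)}=\frac{M-1}{M(1+s)} .
$$
The function $1=E/E$ has the same $u$ as $f$, so \eqref{eq:id} holds for it with the same $\varphi$. We add the two identities and apply Jensen's inequality, as in the classical proof of Szeg\H{o}'s theorem. Since $\int\log|\varphi|\ud\nu=0$,
$$
I=\frac{M(M-1)}{1+s}+\frac1m\int_\R\frac{1+w}{|\varphi|^2}\ud\nu\ge\frac{M(M-1)}{1+s}+\frac{e^\ell}m .
$$
Thus $I-I_0\ge m(e^{\ell-\ell_0}-1)\ge m(\ell-\ell_0)$. As $I-I_0\ge0$ and $m\ge1$, it follows that $I-I_0\ge\ell-\ell_0$. This is \eqref{eq:entropy}.

For $2<p<4$ there is a constant $0<\gamma_p<\infty$ such that
$$
\int_0^\infty\big(\tau y-\log(1+\tau y)\big)\frac{\mathrm{d}\tau}{\tau^{1+p/2}}=\gamma_p\,y^{p/2},\qquad y\ge0 .
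$$
Apply \eqref{eq:entropy} to $\sqrt\tau f$ and integrate in $\tau$. With the substitution $x=1/\xi$ in \eqref{eq:constants}, we obtain
$$
\int_\R|f|^p\ud\nu\ge\int_\R w_0^{p/2}\ud\nu_0=\frac{|f(\infty)|^p}{\Lambda_p(s)} .
$$
The cases $p=2$ and $p=4$ follow by continuity in $p$, since $f$ is bounded.
\end{proof}

\subsection{The case $p>4$}

We first treat the singular weight $t^{-2}$. The method is to apply a quadrature formula, in the spirit of Clark \cite{Cl}, on each level set of the product $tu$.

\begin{lemma}\label{lem:hyp}
Let $p\ge3$, $g\in\RR_c$, and let $t$ be a Boole function. Then
$$
\frac1\pi\int_\R\frac{|g|^p}{t^2}\ud\xi\ge\frac{|g(\infty)|^p}{\kappa_p\,c}.
$$
\end{lemma}

\begin{proof}
We may assume that the integral is finite, so that $g$ vanishes at the zeros of $t$. Write $g=v/(u+ic)$ as in Lemma~\ref{lem:rep}. Replacing $u$ by $u+\vep$, with $v$ fixed, multiplies $g$ by a function that equals $1$ at infinity and tends to $1$ uniformly on $\R$ as $\vep\to0$. So we may also assume that no zero of $u$ is a pole of $t$.

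Fix $b>0$. Then $R=t-b^2/u$ is a Boole function, and its poles are the poles of $t$ and the zeros of $u$. Let $\xi_j$ be its zeros and $\omega_j=1/R'(\xi_j)>0$. Let $h$ be a rational function, finite at infinity, whose poles are simple and are poles of $R$. Summing the residues of $h/R$ gives $\sum_j\omega_jh(\xi_j)=h(\infty)$. We apply this to $h=1$, $v/u$ and $t/u$. With $Z_j=(v/u)(\xi_j)$ and $\rho_j=(t/u)(\xi_j)$, we get
\begin{equation}\label{eq:quad}
\sum_j\omega_j=1,\qquad\sum_j\omega_jZ_j=g(\infty),\qquad\sum_j\omega_j\rho_j=1 .
\end{equation}
Here $\rho_j=b^2/u(\xi_j)^2\ge0$. If $\rho_j=0$, then $\xi_j$ is a pole of $u$ and a zero of $t$, so $Z_j=g(\xi_j)=0$. We write $\sum'$ for sums over the indices with $\rho_j>0$.

Consider
$$
G(\rho)=\Big[\big(1+c^2\rho/b^2\big)^{p/2}\rho^{1/2}\Big]^{1/(p-1)},\qquad\rho\ge0 .
$$
It is a product of positive powers of two non-negative affine functions, and the exponents add up to $\frac{p+1}{2(p-1)}\le1$. Hence $G$ is concave, and $\sum_j\omega_jG(\rho_j)\le G(1)$ by \eqref{eq:quad}. H\"older's inequality now gives
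\begin{equation}\label{eq:fibre}
|g(\infty)|^p=\Big|{\sum_j}'\omega_jZ_j\Big|^p\le G(1)^{p-1}{\sum_j}'\frac{\omega_j|Z_j|^p}{G(\rho_j)^{p-1}} .
\end{equation}

It remains to integrate in $b$. Let $\Omega\subset\R$ be the set where $t$ and $u$ are finite and $tu>0$. The solutions of $\sqrt{tu}=b$ in $\Omega$ are exactly the $\xi_j$ with $\rho_j>0$. At such a point $(tu)'=uR'$, and so
$$
\big|(\sqrt{tu})'\big|=\frac1{2\omega_j\sqrt{\rho_j}},\qquad t^2=b^2\rho_j,\qquad
|g|^2=\frac{|Z_j|^2}{1+c^2\rho_j/b^2}.
$$
The change of variable $b=\sqrt{tu}$ and \eqref{eq:fibre} yield
$$
\int_\Omega\frac{|g|^p}{t^2}\ud\xi
=\int_0^\infty{\sum_j}'\frac{\omega_j|Z_j|^p}{G(\rho_j)^{p-1}}\,\frac{2\ud b}{b^2}
\ge|g(\infty)|^p\int_0^\infty\frac{2\ud b}{b^2(1+c^2/b^2)^{p/2}} .
$$
The last integral equals $\pi/(\kappa_pc)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one} for $p>4$]
Let $r=p/2$ and consider the probability measure $\mathrm{d}\beta(y)=(r-1)(1-y)^{r-2}\ud y$ on $(0,1)$. For $x\ge0$,
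$$
\int_0^1\frac{\mathrm{d}\beta(y)}{(1+xy)^r}
=\frac{-1}{1+x}\bigg[\Big(\frac{1-y}{1+xy}\Big)^{r-1}\bigg]_{y=0}^{y=1}=\frac1{1+x}.
$$
With $x=t^{-2}$, this reads
$$
\frac1{1+t^2}=\frac1{t^2}\int_0^1\Big|\frac t{t+i\sqrt y}\Big|^p\ud\beta(y).
$$
By Lemma~\ref{lem:rep}, the function $g=ft/(t+i\sqrt y)$ belongs to $\RR_{s+\sqrt y}$, and $g(\infty)=f(\infty)$. Lemma~\ref{lem:hyp} and Jensen's inequality give
$$
\int_\R|f|^p\ud\nu\ge\frac{|f(\infty)|^p}{\kappa_p}\int_0^1\frac{\mathrm{d}\beta(y)}{s+\sqrt y}
\ge\frac{|f(\infty)|^p}{\kappa_ps+\kappa_p\int_0^1\sqrt y\ud\beta(y)} .
$$
Finally, since $\Gamma$ is log-convex,
\[
\kappa_p\int_0^1\sqrt y\ud\beta(y)=\frac\pi2\,\frac{\Gamma(r)^2}{\Gamma(r-\frac12)\Gamma(r+\frac12)}\le\frac\pi2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:local} by a partition of unity}\label{sec:4}

By Lemma~\ref{lem:quantile}, inequality \eqref{eq:local} follows once we show that
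\begin{equation}\label{eq:discrete}
\delta\sum_{n=1}^N\frac{|f(x_n)|^p}{C_p\big(\delta|\Theta'(x_n)|/2\pi\big)}\le\|f\|_p^p
\end{equation}
for all $\delta$-separated points $x_1<\dots<x_N$. Let $d$, $S$ and $T$ be as in Lemma~\ref{lem:S}.

\smallskip
\noindent{\bf Case 1.} Suppose that $\Theta$ is a finite Blaschke product with zeros $\lambda_j$. Then $f$ is a proper fraction with denominator $\prod_j(z-\overline{\lambda_j})$. Fix $n$ and use the variable $\xi=-1/(z-x_n)$, which preserves $\C^+$ and sends $x_n$ to $\infty$. The image of $\overline{\lambda_j}$ has imaginary part $-\im\lambda_j/|x_n-\lambda_j|^2$. So, as a function of $\xi$, $f$ belongs to $\RR_c$ with $c=|\Theta'(x_n)|/2$.

By \eqref{eq:Tlocal}, $T$ becomes a self-map $t$ of $\C^+$ that is meromorphic near infinity, is real there on $\R$, and satisfies $t(\xi)=\xi+O(1/\xi)$. By the Herglotz representation, $t$ has the form \eqref{eq:herglotz}. In the original variable, the probability measure \eqref{eq:nu} is
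\begin{equation}\label{eq:nun}
\mathrm{d}\nu_n(x)=\frac1\pi\im\frac{-1}{T(x)+id}\,\frac{\mathrm{d}x}{(x-x_n)^2}.
\end{equation}
Proposition~\ref{prop:one} and \eqref{eq:Tbound} give
$$
\frac{|f(x_n)|^p}{C_p\big(\delta|\Theta'(x_n)|/2\pi\big)}\le\int_\R|f|^p\ud\nu_n
\le\frac1\delta\int_\R|f(x)|^p\,\frac{(x-x_n)^{-2}}{S(x)}\ud x .
$$
Summing over $n$ proves \eqref{eq:discrete}.

\smallskip
\noindent{\bf Case 2.} For a general $\Theta=e^{i\tau}e^{iaz}B$, let $B_j$ be the partial products of $B$ and put
$$
\Theta_j(z)=e^{i\tau}\Big(\frac{2j+iaz}{2j-iaz}\Big)^jB_j(z).
$$
These are finite Blaschke products. On $\R$ they converge pointwise to $\Theta$ and satisfy $|\Theta_j'|\le|\Theta'|$. With $P_+$ the Riesz projection, the functions $f_j=f-\Theta_jP_+(\overline{\Theta_j}f)$ belong to $\K^p_{\Theta_j}$ and converge to $f$ in $L^p$. For fixed $x$, the kernels $k_x^{\Theta_j}(y)$ are $O(1/(1+|y|))$ uniformly in $j$, so they converge to $k_x^\Theta$ in $L^q$. Hence $f_j(x)\to f(x)$ by \eqref{eq:rk}. Since $C_p$ is increasing, \eqref{eq:discrete} follows from Case 1. This proves \eqref{eq:local}.

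\smallskip
Next we check that
\begin{equation}\label{eq:affine}
\Lambda_p(s)\le1+\kappa_ps,\qquad p\ge2 .
\end{equation}
The function $\Delta(x)=(1+s^2x^2)^{-p/2}-(1+\kappa_p^2s^2x^2)^{-1}$ has integral zero over $\R$. The function $y\mapsto(1+y)^{p/2}-1-\kappa_p^2y$ is convex and vanishes at $0$. So there is $x_0\in[0,\infty]$ such that $\Delta\ge0$ for $|x|\le x_0$ and $\Delta\le0$ for $|x|>x_0$. Therefore
$$
\frac1{\Lambda_p(s)}-\frac1{1+\kappa_ps}
=\frac1\pi\int_\R\Delta(x)\Big(\frac1{1+x^2}-\frac1{1+x_0^2}\Big)\ud x\ge0 .
$$

In particular $C_p(s)\le\kappa_ps+\pi/2$ for all $p\ge2$. Taking $N=1$ in \eqref{eq:discrete} and letting $\delta\to\infty$, we get \eqref{eq:point}. Equality holds in \eqref{eq:point} for
\begin{equation}\label{eq:example}
\Theta(z)=\frac{z-i}{z+i},\qquad f(z)=\frac1{z+i},\qquad x=0,
\end{equation}
because $|\Theta'(0)|=2$ and $\|f\|_p^p=\pi/\kappa_p$. \hfill$\Box$

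\smallskip
The upper bounds in parts (1) and (2) of Theorem~\ref{th:main} follow from \eqref{eq:local} and \eqref{eq:affine}.

\section{The range $1\le p<2$}\label{sec:5}

Here we combine the same partition of unity with a reproducing formula.

\begin{proof}[Proof of Theorem~\ref{th:main}\,(3)]
Keep the notation of Lemma~\ref{lem:S}, and let $\Pi(z)=\prod_n(z-x_n)$. The polynomial $\Pi^2S$ has degree $2N-2$ and is positive on $\R$. Write $\Pi^2S=EE^*$, where the zeros of $E$ lie in the lower half-plane, and put
$$
B=\frac{E^*}E,\qquad h_n=\frac\Pi{(z-x_n)E}\in\HH^\infty .
$$
On $\R$ we have $|h_n(y)|^2=(y-x_n)^{-2}/S(y)$, so $\sum_n|h_n|^2=1$ and $|h_n(x_n)|=1$. Also $B\overline{h_n}=h_n$, so $fh_n\in\K^p_{\Theta B}$ for $f\in\K_\Theta^p$.

The function
$$
J=\frac{T-id}{T+id}=\frac S{(T+id)^2}
$$
is bounded by $1$ on $\C^+$ and is divisible by the Blaschke product $B$. It is analytic near $x_n$, with $J(x_n)=1$. Define
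$$
g_n(y)=\frac i{2\pi}\frac{1-J(y)}{y-x_n},\qquad
F_n=k_{x_n}^\Theta+\overline{\Theta(x_n)}\,\Theta g_n .
$$
Then
$$
F_n-k_{x_n}^{\Theta B}=\frac i{2\pi}\overline{\Theta(x_n)}\,\Theta B\,\frac{(J/B)(x_n)-J/B}{y-x_n}\in\Theta B\,\HH^q .
$$
By \eqref{eq:rk}, it follows that $f(x_n)h_n(x_n)=\int_\R fh_n\overline{F_n}\ud y$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
|f(x_n)|^p\le\|F_n\|_2^{2(p-1)}\int_\R|f|^p\,|h_n|^p\,|F_n|^{2-p}\ud y .
\end{equation}

Since $|J|\le1$, on $\R$ we have
$$
|1-J|^2\le2\re(1-J)=4d\im\frac{-1}{T+id}.
$$
As \eqref{eq:nun} is a probability measure, this gives $\|g_n\|_2^2\le1/\delta$. By \eqref{eq:Tbound}, it also gives $|g_n|\le|h_n|/\delta$. The two terms defining $F_n$ are orthogonal, so $\|F_n\|_2^2\le(1+s)/\delta$.

Next, apply \eqref{eq:discrete} with exponent $2$ to the function $k_y^\Theta$:
$$
\sum_n|k_{x_n}^\Theta(y)|^2=\sum_n|k_y^\Theta(x_n)|^2\le\frac{s(1+s)}{\delta^2}.
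$$
By the H\"older and Minkowski inequalities for sums,
$$
\sum_n|h_n|^p|F_n|^{2-p}\le\Big(\sum_n|F_n|^2\Big)^{(2-p)/2}\le\Big(\frac{1+\sqrt{s+s^2}}\delta\Big)^{2-p}.
$$
Summing \eqref{eq:holder} over $n$, we obtain
$$
\delta\sum_n|f(x_n)|^p\le(1+s)^{p-1}\big(1+\sqrt{s+s^2}\big)^{2-p}\|f\|_p^p .
$$
Lemma~\ref{lem:quantile} and the bound $\sqrt{s+s^2}\le s+\frac12$ finish the proof.
\end{proof}

\section{Sharpness of the constants}\label{sec:6}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $p\ge2$. Take $\Theta$ and $f$ as in \eqref{eq:example}, let $\mu$ be the unit mass at $0$, and let $\delta=\pi s$. Then \eqref{eq:s} holds and $D_\mu(\delta)=1/(\pi s)$. This gives $\M_p(s)\ge\kappa_ps$.

Now let $s\ge1$ and $a=(s-1)/(s+1)$. Consider the inner function
$$
\Theta_0(z)=\frac{e^{2\pi iz}-a}{1-ae^{2\pi iz}}=\frac{\cos\pi z+is\sin\pi z}{\cos\pi z-is\sin\pi z}.
$$
For real $x$,
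$$
|\Theta_0'(x)|=\frac{2\pi s}{\cos^2\pi x+s^2\sin^2\pi x},\qquad
\Big|\frac{1+\Theta_0(x)}2\Big|^2=\frac1{1+s^2\tan^2\pi x}.
$$
So $\|\Theta_0'\|_\infty=2\pi s$, and the mean of $|(1+\Theta_0)/2|^p$ over a period is $1/\Lambda_p(s)$. For $\vep>0$, with $\sinc z=(\sin z)/z$, put
$$
\Theta(z)=e^{2i\vep z}\Theta_0(z),\qquad
f(z)=\frac{1+\Theta_0(z)}2\,e^{i\vep z}\sinc(\vep z),\qquad
\delta=\frac{\pi s}{\pi s+\vep}.
$$
Then $f\in\HH^p$ and $\Theta\overline f=f$ on $\R$, so $f\in\K_\Theta^p$. Since $\|\Theta'\|_\infty=2\pi s+2\vep$, condition \eqref{eq:s} holds. Let $\mu$ be the counting measure of $\Z$. As $\delta<1$, we have $D_\mu(\delta)=1/\delta$, which tends to $1$ as $\vep\to0$. By convergence of Riemann sums and by periodic averaging,
$$
\vep\int_\R|f|^p\ud\mu=\vep\sum_{n\in\Z}|\sinc(\vep n)|^p\to\|\sinc\|_p^p,
\qquad
\vep\|f\|_p^p\to\frac{\|\sinc\|_p^p}{\Lambda_p(s)} .
$$
Hence $\M_p(s)\ge\Lambda_p(s)$.
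\end{proof}

\begin{remark}
The last example makes sense for every $s>0$, and $\delta|\Theta'|/2\pi=s$ on the support of $\mu$. So for $2\le p\le4$ the function $\Lambda_p$ in \eqref{eq:local} cannot be decreased at any $s>0$.
\end{remark}

\begin{remark}
For very small $s$, the upper bounds in parts (2) and (3) of Theorem~\ref{th:main} exceed that of Theorem~\ref{th:old}. In this range Gallagher's argument \cite{Gal} does better than both. If $I$ is the interval of length $\delta$ centered at $x$, then
$$
\delta|f(x)|^p\le\int_I|f|^p\ud y+\frac{p\delta}2\int_I|f|^{p-1}|f'|\ud y .
$$
Sum this over a $\delta$-separated set. Then use H\"older's inequality and Dyakonov's inequality in the form $\|f'\|_p\le\|\Theta'\|_\infty\|f\|_p$, $f\in\K_\Theta^p$, proved in \cite[Section 5]{BJKS}. Lemma~\ref{lem:quantile} gives $\M_p(s)\le1+\pi ps$ for all $p\ge1$ and $s>0$.
\end{remark}

\begin{remark}
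We have not determined $\M_p(s)$ exactly when $s<1$, when $p<2$, or when $p>4$. For $p>4$ and $s\ge1$ we have shown that $\Lambda_p(s)\le\M_p(s)\le\kappa_ps+\pi/2$, and we expect the lower bound to be the true value. To confirm this, it would suffice to prove Proposition~\ref{prop:one} with $\Lambda_p$ in place of $C_p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJKS} A. Baranov, P. Jaming, K. Kellay and M. Speckbacher, \emph{Oversampling and Donoho--Logan type theorems in model spaces}, Ann. Fenn. Math. 49 (2024), 167--182.

\bibitem{Be} A. Bergman, \emph{H\"ormander's inequality and point evaluations in de Branges space}, Rev. Mat. Iberoam. 42 (2026), 551--572.

\bibitem{BCOS} O. F. Brevig, A. Chirre, J. Ortega-Cerd\`a and K. Seip, \emph{Point evaluation in Paley--Wiener spaces}, J. Anal. Math. 153 (2024), 595--670.

\bibitem{CD} P. Chunaev and V. Danchenko, \emph{Quadrature formulas with variable nodes and Jackson--Nikolskii inequalities for rational functions}, arXiv:1611.03485.

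\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Anal. Math. 25 (1972), 169--191.

\bibitem{DL} D. L. Donoho and B. F. Logan, \emph{Signal recovery and the large sieve}, SIAM J. Appl. Math. 52 (1992), 577--591.

\bibitem{Gag} J. Gagnaire, \emph{Quantitative sampling inequalities and irregular Gabor frames with applications to the asymmetric hyperbolic secant}, arXiv:2612.03443.

\bibitem{Gal} P. X. Gallagher, \emph{The large sieve}, Mathematika 14 (1967), 14--20.

\bibitem{HL} S. Husain and F. Littmann, \emph{Concentration inequalities for Paley--Wiener spaces}, Pacific J. Math. 329 (2024), no.~2; arXiv:2210.10029.

\bibitem{LMN} D. S. Lubinsky, A. M\'at\'e and P. Nevai, \emph{Quadrature sums involving $p$th powers of polynomials}, SIAM J. Math. Anal. 18 (1987), 531--544.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.

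\bibitem{No} S. Norvidas, \emph{On large sieve inequalities involving $p$th powers of trigonometric polynomials}, arXiv:2209.12294.

\bibitem{Sh} D. Shepard, \emph{A two-dimensional interpolation function for irregularly-spaced data}, Proc. 23rd ACM National Conference (1968), 517--524.

\end{thebibliography}

\end{document}
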